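\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\betam}{\beta_{\mathrm{max}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Exact stationary states, bimodality and hysteresis of confined L\'evy flights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve exactly the stationary problem for an overdamped particle in the potential $|x|^c/c$, with any real $c>2$, driven by strictly stable white noise of arbitrary index $\alpha<2$ and asymmetry $\beta$. We prove that the stationary density has exactly two maxima for $\beta=0$ and is unimodal for $|\beta|=1$. For the quartic oscillator the occupation of a half-line is an elementary function of $\alpha$ and $\beta$, and for $\alpha\le1/4$ both half-lines carry a maximum whenever $|\beta|<1$. For periodically modulated $\beta$ we find the slow and fast limits of the hysteresis loop. We also obtain the high-frequency law for the loop area measured with a small, finite spatial resolution.
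\end{abstract}

\maketitle

\section{Introduction}

An overdamped particle moving in a potential $V(x)$ under a white noise $\zeta(t)$ obeys the Langevin equation
\begin{equation}
\dot x(t)=-V'(x)+\zeta(t).
\label{eq:lang}
\end{equation}
For Gaussian noise the stationary probability density function (PDF) $P(x)$ has the Boltzmann form, so its maxima are the minima of $V$. Heavy-tailed noise breaks this correspondence. We consider $V(x)=|x|^c/c$ with $c>2$, and a L\'evy noise whose integral over unit time has the characteristic function
\begin{equation}
\phi(k)=\exp\Big[-|k|^\alpha\Big(1-i\beta\,\mathrm{sgn}(k)\tan\frac{\pi\alpha}{2}\Big)\Big],
\qquad 0<\alpha<2,\quad |\beta|\le1 .
\end{equation}
For $\alpha=1$ we take $\beta=0$ and $\phi(k)=e^{-|k|}$, so the noise is always strictly stable.

Dybiec and Gudowska-Nowak \cite{source} simulated this model for $c=4$. They observed a turnover between unimodal and bimodal states, a transfer of probability between the half-lines controlled by $\beta$, and hysteresis under periodic changes of $\beta$. Related simulations are reported in Refs.~\cite{dgs,dg09}.

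Analytical results cover much less. For symmetric noise, Chechkin \emph{et al.} \cite{ch02,ch04} found the quartic Cauchy solution, series expansions and the tails of $P$. They also proved that $P$ is not unimodal for $c>2$. That argument puts no upper bound on the number of maxima, and other single-well potentials do produce more than two \cite{capala}. Exact PDFs are known for Cauchy noise with even $c$ \cite{dubkov} and for the infinitely deep well \cite{denisov}. For one-sided noise ($\alpha<1$, $|\beta|=1$) the problem reduces to an equation on a half-line, solved by Jedidi, Simon and Wang \cite{jsw}, and we claim no novelty for that case. To our knowledge, neither a solution for general $(\alpha,\beta,c)$ nor a proof that there are exactly two maxima has been given. Both are derived below.

Jumps of size $\pm s$ occur with intensity $w_\pm s^{-1-\alpha}ds$, where $w_\pm=(1\pm\beta)w_0$ and $w_0=\Gamma(1+\alpha)\sin(\pi\alpha/2)/\pi$. The fractional Fokker--Planck equation reads $\partial_tp=-\partial_x(\J p-V'p)$, with the noise current
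\begin{equation}
\J p(x)=\frac1\alpha\int_0^\infty\Big\{w_+[p(x-s)-\chi p(x)]-w_-[p(x+s)-\chi p(x)]\Big\}\frac{ds}{s^\alpha}.
\label{eq:J}
\end{equation}
Here $\chi=1$ for $\alpha>1$ and $\chi=0$ otherwise. The total current vanishes when
\begin{equation}
\J P=V'P .
\label{eq:stat}
\end{equation}
We use the parameters
\begin{equation}
\gamma=\alpha+c-2,\qquad
\theta=\arctan\Big(\beta\tan\frac{\pi\alpha}2\Big),\qquad
a_\pm=\frac\alpha2\pm\frac\theta\pi\in[0,1],
\end{equation}
with $\theta=0$ for $\alpha=1$. Note that $\gamma>\alpha=a_++a_-$. In the stationary problem we measure $x$ in units of $\ell=(\cos\theta)^{-1/\gamma}$ and time in units of $\ell^{2-c}$. This leaves $V$ unchanged and gives $w_\pm=\Gamma(1+\alpha)\sin(\pi a_\pm)/\pi$.

\section{Results}

\emph{Identification of the stationary state.}
The distance $\Delta$ between two solutions of Eq.~(\ref{eq:lang}) driven by the same noise obeys $\dot\Delta\le-2^{2-c}\Delta^{c-1}$. After a time $T$, whatever the initial positions,
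\begin{equation}
\Delta\le[2^{2-c}(c-2)T]^{-1/(c-2)} .
\label{eq:sync}
\end{equation}
Solutions started in an ever more remote past therefore converge. Hence there is a unique stationary law, and it attracts every initial condition.

Throughout, $\kappa$ is any number with $\max(0,\alpha-1)<\kappa<\min(1,\gamma)$. We use the following criterion: \emph{a real, bounded, integrable, $\kappa$-H\"older solution $P$ of Eq.~(\ref{eq:stat}) with unit integral is the stationary PDF.} Positivity need not be assumed.

The proof uses Siegmund duality \cite{siegmund}. Let $F(x)=\int_{-\infty}^xP$, and let $\xi$ solve $\dot\xi=V'(\xi)-\zeta$ with $\xi(0)=x$, frozen at $\pm\infty$ if it escapes. Integration by parts shows that the generator of $\xi$ maps $F$ to $V'P-\J P=0$. Since $1+\kappa>\alpha$, It\^o's formula applies and gives $F(x)=\langle F(\xi(t))\rangle$. Trajectories do not cross, so reading them backwards in time yields
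\[
\mathrm{prob}\{\xi(t)\ge R\}=\mathrm{prob}\{x(t)\le x\mid x(0)=R\}.
\]
For every $R$, the right side tends to the stationary distribution function $F_{\rm st}(x)$ at its continuity points. As $F(-\infty)=0$ and $F(\infty)=1$, we obtain $F=F_{\rm st}$.

\medskip
\emph{Exact solution.}
For $a_\pm>0$ put $D(x)=1-e^{\mp i\pi a_\mp}|x|^\gamma$ on $\pm x\ge0$, and let $\eta=\arg D\in(-\pi,\pi)$. Define
\begin{equation}
q(x)=\frac{C}{|D(x)|}\exp\Big[\frac x\pi\,\mathrm{p.v.}\!\int_{-\infty}^\infty\frac{\eta(s)\,ds}{s(s-x)}\Big],
\qquad z_\pm(r)=\int_0^\infty x^rq(\pm x)\,dx ,
\label{eq:q}
\end{equation}
where $C$ normalizes $q$ to unit integral. In the one-sided case $a_\mp=0$, put instead $z_\pm=1$ and $z_\mp=0$. Finally, for $\re r<\min(\gamma,c-1)$, let
\begin{equation}
\ln y(r)=\int_0^\infty\Big[(e^{rs}-1)k(s)-\frac{r(1-\alpha)}{\gamma}e^{-s}\Big]\frac{ds}s,
\qquad k(s)=\frac{1-e^{-(1-\alpha)s}}{(1-e^{-s})(e^{\gamma s}-1)} .
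\label{eq:y}
\end{equation}
Both $y$ and $z_\pm$ are continued analytically where needed.

\medskip\noindent
\textbf{(I)} \emph{For all admissible $\alpha,\beta$, all $c>2$ and $-1<\re r<\gamma$,}
\begin{equation}
M_\pm(r)\equiv\int_0^\infty x^rP(\pm x)\,dx=y(r)z_\pm(r),
\qquad
P(\pm x)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}y(r)z_\pm(r)\,x^{-r-1}dr\quad(x>0).
\label{eq:main}
\end{equation}
\emph{In particular, the occupation of the right half-line is $p(\mathrm{right})=\int_0^\infty q(x)\,dx$.}

\medskip
To prove this, we define $M_\pm=yz_\pm$, define $P$ by the contour integral, and check the criterion in three steps. Statements about $q$ are not needed in the one-sided case.

The first step concerns regularity. For $\im w>0$ set
\[
\Psi(w)=C\exp\Big[\frac1\pi\int_{-\infty}^\infty\eta(s)\Big(\frac1{s-w}-\frac1s\Big)ds\Big].
\]
By Plemelj's formula, $\Psi=qD$ on the real axis. We have $\eta=O(|x|^\gamma)$ at the origin and $\eta=\pm\pi(1-a_\mp)+O(|x|^{-\gamma})$ at $\pm\infty$. The function $\eta(x)+(2-\alpha)\arg(x+i)$ thus has the same limit at both ends, and it is $\kappa$-H\"older on the compactified line. By Privalov's theorem, harmonic conjugation preserves H\"older classes of noninteger order \cite{musk}. Hence $\ln\Psi(w)+(2-\alpha)\ln(w+i)$ is $\kappa$-H\"older on the closed half-plane, infinity included. It follows that $\Psi=O(|w|^{\alpha-2})$ and
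\begin{equation}
q(x)=C+O(|x|^\kappa)\quad(x\to0),\qquad
q(x)=C_\pm|x|^{-c}[1+O(|x|^{-\kappa})]\quad(x\to\pm\infty).
\label{eq:qas}
\end{equation}

The continuation of $D$ from the half-line $\pm x>0$ into the upper half-plane first vanishes at the angle $\pi a_\mp/\gamma$ from that half-line. Since $q=\Psi/D$ is real on the axis, reflection extends $q(\pm x)$ to $|\arg x|<\pi a_\mp/\gamma$. Equation~(\ref{eq:qas}) holds uniformly in smaller sectors. Consequently $z_\pm$ is meromorphic for $-1-\kappa<\re r<c-1+\kappa$. Its only poles are simple: one at $r=c-1$, and one at $r=-1$ with residue $C$ for both signs. Rotating the ray of integration shows that $z_\pm$ decays exponentially in $|\im r|$ at any rate below $\pi a_\mp/\gamma$.

Malmst\'en's formula,
\begin{equation}
\ln\frac{\Gamma(a)}{\Gamma(b)}=\int_0^\infty\Big[\frac{e^{-as}-e^{-bs}}{1-e^{-s}}+(a-b)e^{-s}\Big]\frac{ds}s ,
\label{eq:malm}
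\end{equation}
gives
\begin{equation}
\frac{y(r+\gamma)}{y(r)}=\frac{\Gamma(-r)}{\Gamma(1-\alpha-r)}
=\frac{\Gamma(-r)\Gamma(r+\alpha)}\pi\sin\pi(r+\alpha).
\label{eq:yrec}
\end{equation}
So $y$ is analytic for $\re r<\gamma$. The pole of $z_\pm$ at $c-1$ lies in this region only if $\alpha>1$, and it is then cancelled by a zero of $y$. Since $k(s)=(1-\alpha)/(\gamma s)+O(1)$ at small $s$, we also have
\[
\ln|y(r)|=-\frac{\pi(1-\alpha)}{2\gamma}|\im r|+O(\ln|\im r|).
\]
The product $M_\pm$ therefore decays at any rate below $(\pi/2\mp\theta)/\gamma$, which is positive.

Moving the contour in Eq.~(\ref{eq:main}) to the right shows that $P$ decays integrably. Moving it past $r=-1$ gives $P=P(0)+O(|x|^\kappa)$ and $P'=O(|x|^{\kappa-1})$, with the same $P(0)$ on both sides. Thus $P$ is real, bounded and $\kappa$-H\"older, and it is smooth for $x\ne0$. Its integral is $z_+(0)+z_-(0)=1$.

The second step is a recurrence for $M_\pm$. For real $r\in(-1,1-\alpha)$, closing the contour in the upper half-plane gives $\int_{-\infty}^\infty(x+i0)^r\Psi(x)\,dx=0$, that is,
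\[
z_+(r)-e^{-i\pi a_-}z_+(r+\gamma)+e^{i\pi r}\big[z_-(r)-e^{i\pi a_+}z_-(r+\gamma)\big]=0 .
\]
Multiply by $e^{-i\pi(r+a_+)}$, or by $e^{i\pi a_-}$, and take the imaginary part. The outcome is
\[
\sin\pi(r+\alpha)\,z_\pm(r+\gamma)=\sin\pi(r+a_\pm)\,z_\pm(r)+\sin(\pi a_\pm)\,z_\mp(r),
\]
which holds trivially in the one-sided case. With Eq.~(\ref{eq:yrec}) and analytic continuation,
\begin{equation}
M_\pm(r+\gamma)=\frac{\Gamma(-r)\Gamma(r+\alpha)}\pi\big[\sin\pi(r+a_\pm)\,M_\pm(r)+\sin(\pi a_\pm)\,M_\mp(r)\big].
\label{eq:rec}
\end{equation}

The third step converts this recurrence into Eq.~(\ref{eq:stat}). Let $f(\pm x)=m_\pm x^{-r-1}$ for $x>0$, with $-\min(1,\alpha)<\re r<0$. For $\alpha<1$, Eq.~(\ref{eq:J}) consists of three beta integrals:
\begin{align*}
x^{r+\alpha}\J f(x)&=\frac{\Gamma(\alpha)}\pi\Big\{\sin(\pi a_+)\big[m_+\mathrm B(-r,1-\alpha)+m_-\mathrm B(-r,r+\alpha)\big]
-\sin(\pi a_-)\,m_+\mathrm B(1-\alpha,r+\alpha)\Big\}\\
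&=\frac{\Gamma(-r)\Gamma(r+\alpha)}\pi\big[\sin\pi(r+a_+)\,m_++\sin(\pi a_+)\,m_-\big].
\end{align*}
For $\alpha>1$ the subtraction in Eq.~(\ref{eq:J}) produces the analytic continuation of these integrals. The case $\alpha=1$ follows as a limit at $\beta=0$. We may apply $\J$ under the contour integral because $M_\pm$ decays exponentially. By Eq.~(\ref{eq:rec}), for $x>0$,
\[
\J P(x)=\frac1{2\pi i}\int M_+(r+\gamma)\,x^{-r-\alpha}dr=x^{c-1}P(x).
\]
The negative half-line follows by reflection, and $x=0$ by continuity. This proves (I).

For $\alpha<1$ the solution has a simple meaning. The stationary position is a product $YZ$ of independent variables, where $Y$ is the stationary position for $\beta=1$ and $Z$ has density $q$. This is an analogue, for nonlinear forces, of Zolotarev's factorization of stable laws \cite{zolotarev}.

\medskip
\emph{Even exponents and the quartic oscillator.}
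For even $c$, both branches of $D$ are boundary values of $1-e^{-i\pi a_-}w^\gamma$. Its zeros in the upper half-plane are $e_j=e^{i\pi(a_-+2j)/\gamma}$, $0\le j<c/2$. Dividing by $\prod_j(w-e_j)(w-\bar e_j)$ leaves a zero-free function whose argument is bounded and equals $\eta$ on the axis. This function must be $\Psi/C$, so $q$ is rational:
\begin{equation}
q(x)=C\prod_{j=0}^{c/2-1}|x-e_j|^{-2}.
\end{equation}

Now let $c=4$, so that $\gamma=\alpha+2$. Write $\delta=\pi/\gamma$, $\omega=\theta/\gamma$, and
\[
A=\frac\pi2+\omega+\delta=\pi-\frac{\pi a_-}\gamma,\qquad
B=\frac\pi2+\omega-\delta=\frac{\pi a_+}\gamma,\qquad
S_A(\nu)=\frac{\sin\nu A}{\sin A}.
\]
Then $C/q=(1+2x\cos A+x^2)(1+2x\cos B+x^2)$. Partial fractions and the integral $\int_0^\infty x^\nu dx/(1+2x\cos A+x^2)=\pi S_A(\nu)/\sin\pi\nu$ give $z_+$. The kernel in Eq.~(\ref{eq:y}) splits as
\[
k(s)=\frac{e^{-s}+e^{-2s}+e^{-\gamma s}}{1-e^{-\gamma s}}-\frac{e^{-s}}{1-e^{-s}},
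\]
so Eqs.~(\ref{eq:malm}) and (\ref{eq:yrec}) give $y$. The results are
\begin{equation}
z_+(r)=\frac{S_A(1-r)-S_B(1-r)}{(\cot B-\cot A)\sin\pi r},\qquad
y(r)=\gamma^{-3r/\gamma}\,
\frac{\Gamma(1-\frac r\gamma)\Gamma(\frac{1-r}\gamma)\Gamma(\frac{2-r}\gamma)}
{\Gamma(1-r)\Gamma(\frac1\gamma)\Gamma(\frac2\gamma)},
\label{eq:quartic}
\end{equation}
and $z_-$ is obtained by $\theta\to-\theta$. The limit $r\to0$ yields the occupation probability
\begin{equation}
p(\mathrm{right})=\frac12+\frac{\theta}{\pi\gamma}+\frac{\sin(2\theta/\gamma)}{\gamma\sin(2\pi/\gamma)} .
\label{eq:occ}
\end{equation}
The limits $r\to1,2$ yield, in the original units,
\begin{equation}
\langle x\rangle=\ell\,\gamma^{1-3/\gamma}\frac{\Gamma(1-\frac1\gamma)}{\Gamma(\frac2\gamma)}\frac{\sin\omega}{\cos\delta},
\qquad
\langle x^2\rangle=\ell^2\gamma^{2-6/\gamma}\frac{\Gamma(1-\frac1\gamma)\Gamma(1-\frac2\gamma)}{\Gamma(\frac1\gamma)\Gamma(\frac2\gamma)} .
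\label{eq:mom}
\end{equation}
Two known cases provide checks. For $\alpha=1$ we recover $P=1/[\pi(1-x^2+x^4)]$ and $\langle x^2\rangle=1$. For $\alpha\to2$ the second moment tends to the Boltzmann value $2\Gamma(3/4)/\Gamma(1/4)$.

By Eq.~(\ref{eq:occ}), the right half-line is favored exactly when $\beta\tan(\pi\alpha/2)>0$. The favored side therefore switches as $\alpha$ crosses $1$, in agreement with Ref.~\cite{source}. At $|\beta|=1$ its occupation is
\begin{equation}
p_{\rm sat}=1\quad(\alpha<1),\qquad
p_{\rm sat}=\frac4{\alpha+2}\sin^2\frac\pi{\alpha+2}\quad(\alpha>1).
\label{eq:sat}
\end{equation}
For $\alpha=1.1$, a value used in Ref.~\cite{source}, this is about $0.93$.

\medskip
\emph{Number of modal values.}
We return to arbitrary $c>2$.

\medskip\noindent
\textbf{(II)} \emph{For $\beta=0$ and every $\alpha\in(0,2)$, $P$ has exactly two maxima, both nondegenerate. Its only other extremum is a minimum at the origin. For $|\beta|=1$ and $\alpha\ne1$, $P$ is unimodal and its mode has the sign of $\theta$.}

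\medskip
Up to reflection there are three cases, to which we assign parameters $(d,u,v)$:
\[
\begin{array}{ll}
\beta=0: & (d,u,v)=(2,\alpha,2-\alpha),\\
\beta=-1,\ \alpha>1\ \ (a_+=1):\quad & (d,u,v)=(1,\alpha-1,0),\\
\beta=1,\ \alpha<1\ \ (a_-=0): & (d,u,v)=(1,0,1-\alpha).
\end{array}
\]
In each case Eq.~(\ref{eq:rec}) closes on $M_+$. The reflection and duplication formulas reduce it to
\begin{equation}
\frac{M_+(r+\gamma)}{M_+(r)}=d^{\alpha-1}
\frac{\Gamma(\frac{1+u+r}d)\,\Gamma(-\frac rd)}{\Gamma(\frac{1+r}d)\,\Gamma(\frac{v-r}d)} .
\label{eq:scalar}
\end{equation}
We claim that, with real constants $b_0$ and $b_1$,
\begin{gather}
\ln M_+(r)=b_0+b_1r+\sum_\pm\int_0^\infty(e^{\pm rs}-1\mp rs)\,k_\pm(s)\frac{ds}s,
\label{eq:LK}\\
k_-=\frac{e^{-s}(1-e^{-us})}{(1-e^{-ds})(1-e^{-\gamma s})},\qquad
k_+=\frac{1-e^{-vs}}{(1-e^{-ds})(e^{\gamma s}-1)} .\nonumber
\end{gather}
The verification follows a method used for stable processes in Ref.~\cite{kuznetsov}. By Eq.~(\ref{eq:malm}), the exponential of the right side solves Eq.~(\ref{eq:scalar}) for a suitable $b_1$. It has no zeros in $-1<\re r<\gamma$, and it decays in $|\im r|$ at the rate $\pi(u+v)/(2d\gamma)<2\pi/\gamma$. Dividing $M_+$ by it gives an entire $\gamma$-periodic function that is $o(e^{2\pi|\im r|/\gamma})$. Such a function is constant, which proves the claim.

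The main idea is to study not $P$ itself, but a function $g$ whose derivative has the sign of $P'$. Define it through its transform,
\[
\int_{-\infty}^\infty e^{\lambda\tau}g(\tau)\,d\tau=\hat g(\lambda)=\Big(1-\frac u\lambda\Big)M_+(\lambda-u-1),
\qquad u<\re\lambda<\gamma+u+1 .
\]
Differentiating the two inversion integrals gives
\begin{equation}
P'(x)=x^{u-1}g'(\ln x),\qquad x>0 .
\label{eq:Pg}
\end{equation}
Comparison of second derivatives shows that $\ln\hat g$ again has the form (\ref{eq:LK}). With $n_b(s)=1/(e^{bs}-1)$, its kernels are
\begin{align*}
K_-&=e^{(1+u)s}k_-+1-e^{us}=(e^{us}-1)(n_d+n_\gamma+n_dn_\gamma),\\
K_+&=e^{-(1+u)s}k_+=e^{-(1+u+v-d)s}(e^{vs}-1)\,n_dn_\gamma .
\end{align*}
For $0<a<b$ the function $(e^{as}-1)n_b(s)$ decreases, because $s/(1-e^{-s})$ increases. In all three cases $u<d$, $v<d$ and $1+u+v>d$. Also $u<\gamma$, which for $\beta=0$ is precisely the condition $c>2$. Hence $K_\pm$ are nonnegative, nonincreasing and exponentially decaying.

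Up to a positive factor, $g$ is therefore the density of an infinitely divisible law with L\'evy density $K_\pm(|s|)/|s|$ on $\pm s>0$. Yamazato's theorem \cite{yamazato} states that every such law with nonincreasing $K_\pm$, that is, every self-decomposable law, is unimodal.

We also need the maximum to be nondegenerate. One of the $K_\pm$ contains a term $fn_\gamma$, where $f$ decreases and is bounded below by an exponential. For this kernel $-K'\ge c_1s^{-2}e^{-c_2s}$ with $c_1>0$. On the other hand, $-n_b'\le c_3b^{-1}s^{-2}e^{-bs/2}$. For large $b$, the difference $K-n_b$ is thus still nonincreasing and of order $1/s$ at the origin.

The kernel $n_b$ belongs to $\pm b^{-1}\ln E$, with $E$ exponentially distributed. The density $G$ of this variable has a strictly decreasing logarithmic derivative $H=G'/G$. So $g=G*g_1$, where $g_1$ is smooth and, by Yamazato's theorem, unimodal with some mode $s_0$. At any zero $\tau$ of $g'$,
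\[
g''(\tau)=\int[H(\tau-s)-H(\tau-s_0)]\,G(\tau-s)\,g_1'(s)\,ds<0 .
\]
Hence $g'$ has exactly one zero. By Eq.~(\ref{eq:Pg}), $P'$ has exactly one zero $x_1$ on $x>0$. This zero is simple, and $P'>0$ on $(0,x_1)$. This proves (II) for $\beta=0$, where $P$ is even, and for $\alpha<1$, $\beta=1$, where $P$ vanishes on $x<0$.

For $\alpha>1$ and $\beta=-1$ it remains to show that $P$ is nondecreasing on $x<0$. Here $\eta\ge0$, and $\eta\in C^{1+\epsilon}$ because $\gamma>1$. Privalov's theorem improves Eq.~(\ref{eq:qas}) to $q=C+q_1x+O(|x|^{1+\epsilon})$, with $q_1=(C/\pi)\int\eta(s)s^{-2}ds>0$. Moving the contour past $r=-2$ gives $P'(0)=y(-2)q_1>0$. Since $w_+=0$, Eq.~(\ref{eq:stat}) reads
\begin{equation}
I(x)\equiv\int_0^\infty[P(x+s)-P(x)]\frac{ds}{s^\alpha}=-\frac\alpha{w_-}V'(x)P(x).
\label{eq:I}
\end{equation}

Suppose that $P(x')>P(x'')$ for some $x'<x''\le0$. The minimum of $P$ on $[x',x_1]$ is then attained at a point $x_0\in(x',0)$, where $P'(x_0)=0$. Equation~(\ref{eq:I}) gives $I(x_0)\ge0$ and $I'(x_0)\le0$. The function $U(s)=P(x_0+s)-P(x_0)$ is nonnegative up to some $s_1\le\infty$ and nonpositive afterwards. Therefore
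\[
I'(x_0)=\alpha\int_0^\infty U(s)\frac{ds}{s^{1+\alpha}}>\frac\alpha{s_1}I(x_0)\ge0 .
\]
This contradiction completes the proof of (II).

For the quartic well, Eq.~(\ref{eq:quartic}) also gives information at intermediate asymmetry.

\medskip\noindent
\textbf{(III)} \emph{Let $c=4$ and $\alpha\ne1$.}
\begin{itemize}
\item[(a)] \emph{For sufficiently small $|\beta|$, $P$ has exactly two maxima.}
\item[(b)] \emph{For $\alpha\le1/4$ and every $|\beta|<1$, $P$ has a maximum on each half-line.}
\item[(c)] \emph{For $\alpha<1$ and $\sin^2\omega+\cos^2\delta+\sqrt3\,|\sin\omega|\cos\delta\ge\frac12$, $P$ is monotone on the less occupied half-line.}
\end{itemize}

For (a), contour shifts show that $P$ and its first two derivatives are jointly continuous in $(x,\beta)$, with $P''(0)=y(-3)q''(0)$. At $\beta=0$ we have $C/q=1+2x^2\cos2\delta+x^4$ with $\cos2\delta<0$, so $P''(0)>0$. By Eq.~(\ref{eq:rec}), $M_\pm$ has a simple pole at $r=\gamma$. It gives $P\simeq\pi^{-1}\Gamma(\alpha)\sin(\pi a_\pm)|x|^{-\gamma-1}$ as $x\to\pm\infty$, together with the differentiated relation, uniformly for small $\beta$. The three nondegenerate critical points therefore persist, and no others appear.

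For (b), both $B$ and $\pi-A$ lie in $(0,\pi/9)$. Take $\nu=5\pi/(2A)\in(5/2,45/16)$. Then
\[
S_A(\nu)=\frac1{\sin A}>\frac9\pi>\frac{45}{16}>\nu\ge S_B(\nu).
\]
At $r=1-\nu\in(-2,-1)$, Eq.~(\ref{eq:quartic}) thus gives $M_+(r)>0$. The identity $\int_0^\infty x^{r+1}P'dx=-(r+1)M_+(r)$ extends analytically to $r>-2$, and its right side is positive at this $r$. So $P'>0$ somewhere on $x>0$, which forces a maximum there. The same argument with $-\beta$ covers $x<0$.

For (c), put $\mu=2|\sin\omega|$ and $\rho=2\cos\delta$. On the less occupied side, with $s=|x|$,
\[
C/q=1+\mu\rho(s+s^3)+(\mu^2+\rho^2-2)s^2+s^4 .
\]
The derivative in $s$ exceeds $2s(\mu^2+\rho^2+\sqrt3\mu\rho-2)\ge0$. Thus $q$ is monotone there, and so is $P(x)=\langle Y^{-1}q(x/Y)\rangle$. As $\alpha\to1^-$, the condition in (c) is met already for $|\beta|$ of order $1-\alpha$, in sharp contrast with (b).

\medskip
\emph{Hysteresis.}
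Let $\alpha\ne1$, $c>2$ and $\beta(t)=\betam\cos\Omega t$ with $0<\betam\le1$, in the original units. Equation~(\ref{eq:sync}) still holds, so there is a unique periodic regime and it attracts all initial conditions. Following Ref.~\cite{source}, we monitor $p_t(\mathrm{left})=\mathrm{prob}\{x(t)<0\}$.

To describe a measurement of resolution $h>0$, let $f_h$ be a smooth monotone function equal to $0$ for $x\le-h$ and to $1$ for $x\ge h$. The signed area of the measured loop is $\mathcal A_h=\oint\langle1-f_h(x(t))\rangle\,d\beta$.

\medskip\noindent
\textbf{(IV)} \emph{In the periodic regime the following limits hold uniformly in $t$. As $\Omega\to0$, $p_t(\mathrm{left})$ approaches the stationary occupation at $\beta(t)$. As $\Omega\to\infty$, it approaches $1/2$. Moreover,}
\begin{equation}
\lim_{h\to0}\,\lim_{\Omega\to\infty}\Omega\,\mathcal A_h=\betam^2\tan\frac{\pi\alpha}2\,\langle|x|^{c-2}\rangle_0 ,
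\label{eq:area}
\end{equation}
\emph{where the average is over the stationary PDF $P_0$ at $\beta=0$. For $c=4$ it is given by Eq.~(\ref{eq:mom}) with $\ell=1$.}

\medskip
Take any times $t_n$ and frequencies $\Omega_n$ tending to $0$ or to $\infty$. In the first case pass to a subsequence with $\beta(t_n)\to\beta_*$. In the second case put $\beta_*=0$. On the window $[t_n-T,t_n]$ the integrated noise can be realized as
\[
L^+(\tau_n^+(s))+L^-(\tau_n^-(s)),\qquad
\tau_n^\pm(s)=\frac12\int_0^s[1\pm\beta(t_n-T+s')]\,ds',
\]
where $L^\pm$ are independent stable processes with $\beta=\pm1$. In both cases $\tau_n^\pm(s)\to(1\pm\beta_*)s/2$ uniformly. With probability one, the noise paths then converge boundedly, for almost every $s$ and for $s=T$, to a path with constant asymmetry $\beta_*$.

By Gronwall's inequality, the solutions started from $0$ at time $t_n-T$ converge at the end of the window. Equation~(\ref{eq:sync}) bounds the effect of this choice of starting point, uniformly in $n$. Letting $T\to\infty$ shows that $x(t_n)$ converges in law to the stationary state at $\beta_*$. That state has no atom at the origin, so the first two assertions follow.

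For the area, write the generator of Eq.~(\ref{eq:lang}) as $\mathcal G_0+\beta(t)\mathcal G_1$. Both $\mathcal G_0f_h$ and $\mathcal G_1f_h$ are bounded and continuous. Integration by parts and the convergence in law just proved give, as $\Omega\to\infty$,
\[
\Omega\,\mathcal A_h=\Omega\int_0^{2\pi/\Omega}\!\beta(t)\big\langle\mathcal G_0f_h+\beta(t)\mathcal G_1f_h\big\rangle\,dt
\;\longrightarrow\;\pi\betam^2\int P_0\,\mathcal G_1f_h\,dx=\pi\betam^2\int f_h'\,\J_1P_0\,dx .
\]
Here $\J_1$ is the operator (\ref{eq:J}) with $w_\pm$ replaced by $\pm w_0$. Since $\J_1P_0$ is continuous, the last integral tends to $\J_1P_0(0)=(2w_0/\alpha)M_+(-\alpha)$ as $h\to0$. For $\alpha>1$, $M_+(-\alpha)$ is the continued value $\int_0^\infty[P_0(s)-P_0(0)]s^{-\alpha}ds$. Finally, Eq.~(\ref{eq:rec}) at $\beta=0$ and $r\to-\alpha$ gives
\[
\tfrac12\langle|x|^{c-2}\rangle_0=M_+(c-2)=\Gamma(\alpha)\cos\frac{\pi\alpha}2\,M_+(-\alpha).
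\]
Substitution yields Eq.~(\ref{eq:area}).

\section{Summary and Conclusions}

Equation~(\ref{eq:main}) gives the stationary state of L\'evy flights in every superharmonic power-law well, for every admissible index and asymmetry. It shows that symmetric noise produces exactly two maxima, which sharpens the non-unimodality theorem of Ref.~\cite{ch04}. Totally skewed noise produces one. The turnover observed numerically in Ref.~\cite{source} is thereby proved for all $c>2$ and $\alpha\ne1$. In the quartic well its location depends strongly on $\alpha$. Just below $\alpha=1$ a weak asymmetry removes the minority peak, whereas for $\alpha\le1/4$ that peak survives for all $|\beta|<1$.

Under slow modulation the quartic hysteresis loop collapses onto the elementary curve determined by Eq.~(\ref{eq:occ}), with the saturation levels (\ref{eq:sat}). Under fast modulation it collapses onto $p(\mathrm{left})=1/2$. The growth of the area with frequency reported in Ref.~\cite{source} must therefore reverse at high enough frequency. At a small fixed resolution the area decays as $1/\Omega$ with a nonzero coefficient, and the loop has opposite orientations for $\alpha<1$ and $\alpha>1$.

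We have not determined the number of maxima for every intermediate $\beta$, nor the shape of the loop at finite frequency. Equation~(\ref{eq:area}) is proved only for the stated order of limits.

\end{document}
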